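\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,comma]{natbib}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\prob}{P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d_0}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\xinf}{X_{(\infty)}}

\begin{document}
\title[Matrix Weighted Sums]{The Inverse Problem of Regular Variation\\ for Matrix Weighted Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

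\begin{abstract}
Let $\{X_t,t\ge1\}$ be i.i.d.\ random vectors and let $\{\Theta_t,t\ge1\}$ be random matrices independent of them. If $\sum_t\Theta_tX_t$ has a regularly varying tail, must $X_1$ have one? For scalar weights the answer is decided by the zeros of a Mellin transform. The case of general matrices was left open by \citet{DMRS}. We replace the Mellin transform by a family of operators acting on functions on the sphere. The answer is positive only if each operator has dense range, and it is positive if the ranges have dense intersection. The weights may be dependent, noncommuting and singular.

For a nonrandom filter with an invertible coefficient, we determine exactly what the first condition yields: it is equivalent to regular variation of $X_1$ outside a set of levels of logarithmic density zero. A finite moving average in the plane shows that the exceptional set cannot be removed, so the scalar theorem does not carry over to matrices. There is no exceptional set for similarities, for isotropic weights and for commuting invertible weights. For these classes we obtain necessary and sufficient conditions.
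\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\{X_t,t\ge1\}$ be i.i.d.\ random vectors in $\R^d$, and let $\{\Theta_t,t\ge1\}$ be random $d\times d$ matrices, independent of $\{X_t\}$ but possibly dependent among themselves. We study what the tail of the series
$$\xinf=\sum_{t=1}^\infty\Theta_tX_t$$
reveals about the tail of $X_1$. Fix $\alpha>0$ and write $\Rd=\R^d\setminus\{0\}$. A random vector $X$ has a \textit{regularly varying tail of index $-\alpha$} if, as $x\to\infty$,
\begin{equation}\label{eq:rv}
\frac{\prob[X/x\in\cdot\,]}{\prob[|X|>x]}\to\mu
\end{equation}
for a nonzero Radon measure $\mu$ on $\Rd$ with $\mu(rB)=r^{-\alpha}\mu(B)$, $r>0$. Convergence of measures will mean convergence of the integrals of all $f\in\cF$, where $\cF$ is the class of bounded continuous functions on $\R^d$ that vanish near the origin. The model contains vector linear processes, products of a random matrix and a random vector, and solutions of stochastic recurrence equations.

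Under suitable moment conditions, regular variation is known to pass from $X_1$ to $\xinf$. For a single term this is the theorem of \citet{breiman} and its multivariate form in \citet{BDM}. For series, see \citet{RW} and \citet{HS}. Throughout the paper we impose the Resnick--Willekens condition on the operator norms, and we exclude directions that the series cannot see:
\begin{itemize}
\item[(RW)] For some $\epsilon\in(0,\alpha)$, $\sum_t(\E[\|\Theta_t\|^{\alpha-\epsilon}+\|\Theta_t\|^{\alpha+\epsilon}])^p<\infty$, where $p=1$ if $\alpha<1$ and $p=1/(\alpha+\epsilon)$ if $\alpha\ge1$.
\item[(ND)] For every $u\ne0$ there is a $t$ with $\prob[\Theta_tu\ne0]>0$.
\end{itemize}

The inverse problem asks whether heavy tailed output can be attributed to heavy tailed input. Following \citet{JMRS}, we call the weights \textit{determining} if $X_1$ has a regularly varying tail of index $-\alpha$ whenever $\xinf$ converges almost surely and has such a tail. For positive scalar weights, the criterion is
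\begin{equation}\label{eq:scalar}
\sum_{t=1}^\infty\E[\Theta_t^{\alpha+i\beta}]\ne0\quad\text{for all }\beta\in\R.
\end{equation}
This was shown by \citet{JMRS} for nonrandom filters and for products, and by \citet{HM} for randomly weighted series of positive terms. \citet{MP} allowed a form of dependence between the weights and the summands.

The closest work on vectors is \citet{DMRS}. For diagonal matrices, they obtained the sufficient condition that certain Mellin transforms in $d$ variables have no zeros. They also treated nondiagonal filters with a dominating coefficient, and left the general nondiagonal problem open. The obstacle is that the scalar and diagonal arguments rest on harmonic analysis on a commutative group.

Let $\Sp$ be the unit sphere, let $C(\Sp)$ be the space of continuous complex functions on it, and put $\bar y=y/|y|$. We define the \textit{Mellin operators} $M_\beta$, $\beta\in\R$, on $C(\Sp)$ by
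\begin{equation}\label{eq:mellin}
M_\beta\psi(u)=\sum_{t=1}^\infty\E\left[|\Theta_tu|^{\alpha+i\beta}\,\psi\big(\overline{\Theta_tu}\big)\right],
\end{equation}
where the integrand is $0$ if $\Theta_tu=0$. We consider two conditions:
\begin{itemize}
\item[(M1)] For every $\beta\in\R$, the range of $M_\beta$ is dense in $C(\Sp)$.
\item[(M2)] The intersection of the ranges of $M_\beta$, $\beta\in\R$, is dense in $C(\Sp)$.
\end{itemize}
For positive scalar weights both reduce to~\eqref{eq:scalar}.

We prove that, for arbitrary matrix weights, (M1) is necessary and (M2) is sufficient for the weights to be determining. Condition (M2) asks for no bound on the preimages and no regularity in $\beta$. This is possible because we use Riemann's method from the uniqueness theory of trigonometric series in place of Wiener's Tauberian theorem.

It is natural to expect that (M1) is also sufficient. For nonrandom filters with an invertible coefficient, we show that this is true up to a negligible set of levels: (M1) holds if and only if regular variation of $\xinf$ forces~\eqref{eq:rv} for $X_1$ outside a set of $x$ of logarithmic density zero. The exceptional set does occur, already for a filter with fourteen invertible $2\times2$ coefficients. It is an effect of noncommutativity, since (M1) is sufficient for commuting invertible weights. In particular, for positive diagonal weights, the condition~\eqref{eq:scalar} for each coordinate separately is necessary and sufficient.

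Section~\ref{sec:prelim} shows that the inverse problem is equivalent to a uniqueness problem for positive measures. Section~\ref{sec:general} treats general weights. Section~\ref{sec:filter} contains the characterization for linear filters and the counterexample. Section~\ref{sec:comm} deals with commuting weights.

\section{Notations and preliminary results}\label{sec:prelim}

The letter $C$ denotes finite constants that may change from line to line. We write $\sigma(f)=\int f\,d\sigma$, and $g_*\sigma$ for the image of $\sigma$ under $g$. Let $\rho=\sum_t\prob[\Theta_t\in\cdot\,]$, restricted to the nonzero matrices. By (RW),
\begin{equation}\label{eq:mom}
\int\big(\|g\|^{\alpha-\epsilon}+\|g\|^{\alpha+\epsilon}\big)\rho(dg)<\infty,\qquad
\sup_{u\in\Sp}\int|gu|^\alpha\big(1+\log^4|gu|\big)\rho(dg)<\infty.
\end{equation}
Hence $M_\beta$ is a bounded operator on $C(\Sp)$ and is norm continuous in $\beta$.

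Let $\cM$ be the space of complex Radon measures $\sigma$ on $\Rd$ such that
$$\|\sigma\|:=\sup_{r>0}r^\alpha|\sigma|(|y|>r)<\infty.$$
On a closed ball of $\cM$, our convergence coincides with vague convergence, so these balls are compact and metrizable. Define
$$D_a\sigma(f)=e^{\alpha a}\int f(e^{-a}y)\,\sigma(dy),\qquad T\sigma(f)=\iint f(gy)\,\sigma(dy)\rho(dg),$$
with the convention $f(0)=0$. The maps $D_a$, $a\in\R$, form a group of isometries of $\cM$, and we call their common fixed points \textit{homogeneous}. The operator $T$ is bounded and commutes with every $D_a$. By dominated convergence, it preserves convergence of bounded sequences. A Borel function with
\begin{equation}\label{eq:growth}
|f(y)|\le C|y|^\alpha/(1+\log^2|y|)
\end{equation}
is integrable with respect to every member of $\cM$. So the formula defining $T\sigma(f)$ remains valid, with absolute convergence, for such $f$.

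For $k\in C_c(\R)$, put $\sigma^k=\int k(b)D_b\sigma\,db$. A change of variables gives
\begin{equation}\label{eq:smooth}
\sigma^k(f)=\int_\R e^{-\alpha a}\int_\Sp f(e^au)\,\sigma_a(du)\,da,
\end{equation}
where the measures $\sigma_a$ on $\Sp$ have uniformly bounded total variation and are given by
\begin{equation}\label{eq:slice}
\sigma_a(\phi)=D_a\sigma(f_{k,\phi}),\qquad f_{k,\phi}(y)=|y|^\alpha k(\log|y|)\phi(\bar y).
\end{equation}

By (ND) and compactness of $\Sp$, there is $\delta>0$ with $\rho(g:|gu|>\delta)\ge\delta$ for all $u\in\Sp$. Thus $\|\nu\|\le\delta^{-1-\alpha}\|T\nu\|$ for every positive measure $\nu$. For a nonzero positive homogeneous $\mu$, the set
$$\cC(\mu)=\{\nu\ge0:T\nu=\mu\}$$
is therefore bounded, compact, convex and invariant under $D_a$. If it is nonempty, it contains a homogeneous measure, namely any limit point of $L^{-1}\int_0^LD_a\nu\,da$ as $L\to\infty$.

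We shall use the following scalar estimates.

\begin{lemma}[\citealp{HM}, Lemmas 4.1 and 4.2]\label{lem:HM}
Let $\{Y_t\}$ be i.i.d.\ positive random variables, independent of positive scalar weights $\{\theta_t\}$ that satisfy {\rm(RW)}. Suppose that $\prob[Y_1>x]\le CR(x)$ for all $x>0$, where $R$ is bounded, positive, nonincreasing and regularly varying of index $-\alpha$. Then
$$\lim_{m\to\infty}\limsup_{x\to\infty}\frac{\prob[\sum_{t>m}\theta_tY_t>x]}{R(x)}=0,\qquad
\lim_{x\to\infty}\frac{\prob[\theta_sY_s>x,\ \theta_tY_t>x]}{R(x)}=0\quad(s\ne t).$$
\end{lemma}

Given such a function $R$, we write $\nu_x=\prob[X_1/x\in\cdot\,]/R(x)$. The idea of studying the limit points of $\nu_x$ through a convolution equation comes from \citet{JMRS} and \citet{DMRS}.

\begin{lemma}\label{lem:jump}
Suppose that $\prob[|X_1|>x]\le CR(x)$, with $R$ as in Lemma~\ref{lem:HM}. Then $\xinf$ converges almost surely. Every sequence tending to infinity has a subsequence $x_n$ along which $\nu_{x_n}$ converges to some $\nu\in\cM$, and then
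$$\prob[\xinf/x_n\in\cdot\,]/R(x_n)\to T\nu,\qquad \nu_{e^ax_n}\to D_a\nu\quad(a\in\R).$$
\end{lemma}

\begin{proof}
The subsequence exists because $\limsup_x\nu_x(|y|>r)\le Cr^{-\alpha}$. The last assertion follows from the regular variation of $R$. Lemma~\ref{lem:HM} applies to $Y_t=|X_t|+1$ and $\theta_t=\|\Theta_t\|+2^{-t}$, and its first limit gives almost sure absolute convergence.

Put $Z_t=\Theta_tX_t$. Potter's bounds give $\nu_x(|y|>1/v)\le C(v^{\alpha-\epsilon}+v^{\alpha+\epsilon})$ for all $v>0$ and all large $x$. Hence $\sum_t\prob[|Z_t|>x]\le CR(x)$ for large $x$. By dominated convergence, for $f\in\cF$,
\begin{equation}\label{eq:single}
\lim_{m\to\infty}\lim_{n\to\infty}\sum_{t\le m}\frac{\E[f(Z_t/x_n)]}{R(x_n)}=T\nu(f).
\end{equation}

It is enough to consider a Lipschitz $f\in\cF$, vanishing for $|y|\le3r$, say. Let $0<\eta<r$. Consider the event that $|\sum_{t>m}Z_t|\le\eta x$ and that at most one of $|Z_1|,\dots,|Z_m|$ exceeds $\eta x/m$. On this event,
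$$\Big|f(\xinf/x)-\sum_{t\le m}f(Z_t/x)\Big|\le C\eta\,\mathbf 1\Big[\max_{t\le m}|Z_t|>rx\Big].$$
The right side has expectation at most $C\eta R(x)$, with $C$ free of $m$ and $\eta$. By Lemma~\ref{lem:HM}, the probability of the complementary event, divided by $R(x)$, vanishes as $x\to\infty$ and then $m\to\infty$. We let $\eta\to0$ and use~\eqref{eq:single}.
\end{proof}

\begin{lemma}\label{lem:limits}
{\rm(a)} Suppose that $\xinf$ converges almost surely and satisfies~\eqref{eq:rv} with limit $\mu$. Then Lemma~\ref{lem:jump} applies with $R(x)=\prob[|\xinf|>x]$, and all limit points of $\nu_x$ lie in $\cC(\mu)$.

{\rm(b)} Let $\lambda\in\cM$ be positive, and suppose that all limit points of $D_a\lambda$, as $a\to\infty$, lie in $\cC(\mu)$. If the law of $X_1$ agrees with $\lambda$ outside some ball, then $\xinf$ converges almost surely and has a regularly varying tail of index $-\alpha$.
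\end{lemma}

\begin{proof}
(a) Fix $u\in\Sp$ and put $W_t=\xinf-\Theta_tX_t$. By (ND), there are $t$ and $\delta,K>0$ such that the event $[|\Theta_tu|>3\delta,\ \|\Theta_t\|\le K,\ |W_t|\le K]$ has probability $q>0$. This event is independent of $X_t$. So, for $x>K/\delta$,
$$R(\delta x)\ge q\,\prob\big[|X_1|>x,\ |\bar X_1-u|<\delta/K\big].$$
A finite covering of $\Sp$ gives $\prob[|X_1|>x]\le CR(x)$. Lemma~\ref{lem:jump} then shows that $T\nu=\mu$ for each limit point $\nu$.

(b) Take $R(x)=\min(1,x^{-\alpha})$. Then $\nu_x$ and $D_{\log x}\lambda$ agree outside a ball that shrinks to the origin. By Lemma~\ref{lem:jump}, $x^\alpha\prob[\xinf/x\in\cdot\,]\to\mu$.
\end{proof}

A law as in (b) always exists, since $\lambda$ has mass less than one outside a large ball. We can now restate the inverse problem exactly.

\begin{proposition}\label{prop:crit}
The weights are determining if and only if, for every nonzero positive homogeneous $\mu$, the set $\cC(\mu)$ has at most one element.
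\end{proposition}

\begin{proof}
In the setting of Lemma~\ref{lem:limits}(a), if $\cC(\mu)=\{\nu_0\}$, then $\nu_x\to\nu_0$. As $\nu_0$ is nonzero and homogeneous, $X_1$ has a regularly varying tail of index $-\alpha$.

Conversely, let $\cC(\mu)$ contain a homogeneous $\nu_0$ and some $\nu\ne\nu_0$. The functions $h_n(y)=(1-|\log|y|-4^n|/n)^+$, $n\ge1$, have disjoint supports. Put
$$\lambda=\Big(1-\sum_nh_n\Big)\nu_0+\sum_nh_n\,D_{-4^n}\nu.$$
Each annulus $e^j<|y|\le e^{j+1}$ meets at most one of the supports, so $\lambda\in\cM$. The slopes $1/n$ tend to zero. Hence every limit point of $D_a\lambda$ is a convex combination of $\nu_0$ and a limit of dilates of $\nu$, and so belongs to $\cC(\mu)$. Choose $X_1$ as in Lemma~\ref{lem:limits}(b). We have $D_{4^n}\lambda\to\nu$ and $D_{2\cdot4^n}\lambda\to\nu_0$. If $X_1$ had a regularly varying tail, these two limits would be proportional. Since $T\nu=T\nu_0\ne0$, they would be equal, which is false.
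\end{proof}

Oscillation between two limit measures also underlies the counterexample of \citet{HL} to the Cram\'er--Wold device for regular variation.

We call $\sigma\in\cM$ an \textit{eigenmeasure of frequency $\beta$} if $D_a\sigma=e^{-i\beta a}\sigma$ for all $a$. For a function $f$, we write
$$\tilde f_\beta(u)=\int_0^\infty f(ru)\,r^{-\alpha-i\beta-1}\,dr,\qquad u\in\Sp.$$

\begin{lemma}\label{lem:eigen}
Condition {\rm(M1)} holds if and only if $T$ annihilates no nonzero eigenmeasure. In that case, if $\sigma\in\cM$ and $T\sigma=0$, then for all $p\in L^1(\R)$ and $\beta\in\R$,
\begin{equation}\label{eq:avg}
\int_\R h\,p(ha)\,e^{i\beta a}D_a\sigma\,da\to0\quad\text{as }h\downarrow0.
\end{equation}
\end{lemma}

\begin{proof}
A measure $\sigma$ is an eigenmeasure of frequency $\beta$ exactly when $|y|^{\alpha+i\beta}\sigma(dy)$ is invariant under dilations. This means that $\sigma(f)=v(\tilde f_\beta)$ for a finite complex measure $v$ on $\Sp$. Fubini's theorem then gives $T\sigma(f)=v(M_\beta\tilde f_\beta)$. Every element of $C(\Sp)$ is of the form $\tilde f_\beta$ with $f\in\cF$. So $T\sigma=0$ if and only if $v$ annihilates the range of $M_\beta$, and the first claim follows from the Hahn--Banach theorem.

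The integral $\tau_h$ in~\eqref{eq:avg} is bounded in $\cM$ and satisfies $T\tau_h=0$. Moreover,
$$\|D_b\tau_h-e^{-i\beta b}\tau_h\|\le\|\sigma\|\,\|p(\cdot-hb)-p\|_{L^1}\to0.$$
Thus each limit point is an eigenmeasure annihilated by $T$, and hence is zero.
\end{proof}

\section{The tails of the summands for general matrix weights}\label{sec:general}

In this section we assume nothing about the weights beyond (RW) and (ND).

\begin{theorem}\label{thm:general}
If the weights are determining, then {\rm(M1)} holds. If {\rm(M2)} holds, then the weights are determining. In the latter case, if $\xinf$ satisfies~\eqref{eq:rv} with limit $\mu$, then
$$\frac{\prob[X_1/x\in\cdot\,]}{\prob[|\xinf|>x]}\to\nu_0,$$
where $\nu_0$ is the only solution of $T\nu_0=\mu$ in $\cM$.
\end{theorem}

We prepare the proof with two lemmas. Put $w(a)=(\sin a/a)^2$. The first lemma shows that certain trigonometric integrals are summable to zero by Riemann's method.

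\begin{lemma}\label{lem:riemann}
Assume {\rm(M1)}. Let $\sigma\in\cM$ satisfy $T\sigma=0$, and define $\sigma_a$ by~\eqref{eq:slice} for some $k\in C_c(\R)$. If $\phi$ lies in the range of $M_\beta$, then
$$\lim_{h\downarrow0}\int_\R w(ha)\,e^{i\beta a}\sigma_a(\phi)\,da=0.$$
\end{lemma}

\begin{proof}
Write $\phi=M_\beta\psi$ and $s=\alpha+i\beta$. For $0<h\le1$, the function $f(y)=|y|^s\psi(\bar y)w(h\log|y|)$ satisfies~\eqref{eq:growth}. Since $T\sigma^k=0$, we get from~\eqref{eq:smooth} that
\begin{equation}\label{eq:test}
\int_\R e^{i\beta a}\int_\Sp\int|gu|^s\psi(\overline{gu})\,w(ha+h\log|gu|)\,\rho(dg)\,\sigma_a(du)\,da=0.
\end{equation}
Each of $w,w',w''$ is bounded in modulus by $C/(1+a^2)$. So Taylor's formula gives, for all real $l$,
$$|w(ha+hl)-w(ha)-hl\,w'(ha)|\le\frac{Ch^2l^2(1+l^2)}{1+h^2a^2}.$$
We insert this in~\eqref{eq:test} with $l=\log|gu|$. By~\eqref{eq:mom}, the remainder contributes $O(h)$. Therefore
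$$\int_\R w(ha)e^{i\beta a}\sigma_a(\phi)\,da=-\int_\R h\,w'(ha)e^{i\beta a}\sigma_a(\phi_1)\,da+O(h),$$
where $\phi_1(u)=\int|gu|^s\log|gu|\,\psi(\overline{gu})\,\rho(dg)$ is continuous. As $\sigma_a(\phi_1)=D_a\sigma(f_{k,\phi_1})$, the right side tends to zero by~\eqref{eq:avg} with $p=w'$.
\end{proof}

The second lemma is the classical argument of Riemann and Cantor; see \citet[Chapter~IX]{zygmund}. It uses Schwarz's theorem that a continuous function on $\R$ is affine if its second symmetric derivative exists and vanishes at every point.

\begin{lemma}\label{lem:cantor}
Let $b$ be bounded and continuous on $\R$. If $\int w(ha)e^{i\beta a}b(a)\,da\to0$ as $h\downarrow0$, for every $\beta\in\R$, then $b=0$.
\end{lemma}

\begin{proof}
The function
$$\Phi(\beta)=\int_\R\big(e^{i\beta a}-(1+i\beta a)\mathbf 1[|a|\le1]\big)\,a^{-2}\,b(a)\,da$$
is continuous, and
$$\Phi(\beta+2h)+\Phi(\beta-2h)-2\Phi(\beta)=-4h^2\int_\R w(ha)e^{i\beta a}b(a)\,da.$$
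By Schwarz's theorem, $\Phi$ is affine. So the left side vanishes identically. Taking $h=1$, we see that the integrable function $wb$ has zero Fourier transform. Hence $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Assume (M2), which implies (M1). Let $\sigma\in\cM$ and $T\sigma=0$. If $\phi$ lies in all the ranges, Lemmas~\ref{lem:riemann} and~\ref{lem:cantor} apply to $b(a)=\sigma_a(\phi)$ and give $\sigma(f_{k,\phi})=b(0)=0$. This holds for all $k\in C_c(\R)$ and a dense set of $\phi$, so $\sigma=0$. Thus $T$ is injective on $\cM$. Proposition~\ref{prop:crit} and Lemma~\ref{lem:limits}(a) give the conclusions.

If (M1) fails, Lemma~\ref{lem:eigen} provides an eigenmeasure $\sigma$ with $T\sigma=0$ and $\re\sigma\ne0$. The measure $|\sigma|$ is homogeneous, and $\cC(T|\sigma|)$ contains both $|\sigma|$ and $|\sigma|+\re\sigma$. By Proposition~\ref{prop:crit}, the weights are not determining. For positive scalar weights, this is the perturbation used by \citet{JMRS}.
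\end{proof}

Let $\mathcal H_n$ denote the space of spherical harmonics of degree $n$.

\begin{corollary}\label{cor:harm}
Suppose that every $\Theta_t$ is a random scalar times a random orthogonal matrix, or that $\rho$ is isotropic, that is, invariant under $g\mapsto OgO^{-1}$ for all orthogonal $O$. Then the following are equivalent: the weights are determining; {\rm(M1)} holds; the restriction of $M_\beta$ to $\mathcal H_n$ is invertible for all $n$ and $\beta$.
\end{corollary}

\begin{proof}
In both cases $M_\beta\mathcal H_n\subset\mathcal H_n$; in the second case this follows from Schur's lemma. The spaces $\mathcal H_n$ are finite dimensional and mutually orthogonal, and they span a dense subspace of $C(\Sp)$. If all the restrictions are invertible, (M2) holds. Otherwise, a nonzero element of some $\mathcal H_n$ is orthogonal to the range of some $M_\beta$, and (M1) fails.
\end{proof}

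\begin{corollary}\label{cor:onto}
The weights are determining in each of the following cases.
\begin{itemize}
\item[(a)] $\Theta_1=I$ and $\Theta_t=A_1\cdots A_{t-1}$ for $t\ge2$, where $\{A_t\}$ are i.i.d.\ matrices.
\item[(b)] The nonzero weights are nonrandom invertible matrices $g_t$, and there are disjoint Borel sets $U_t\subset\Sp$ such that
$$\delta:=\inf_{u\in\Sp}\sum_t|g_tu|^\alpha\big(2\cdot\mathbf 1[\overline{g_tu}\in U_t]-1\big)>0.$$
\end{itemize}
\end{corollary}

\begin{proof}
We show that each $M_\beta$ is onto. In case (a), let $Q_\beta$ be the Mellin operator of the single weight $A_1$. By (RW), $M_\beta=\sum_{n\ge0}Q_\beta^n$ converges in norm, and its inverse is $I-Q_\beta$.

In case (b), the adjoint maps a measure $v$ to $\sum_tv_t$, where $v_t$ is the image of $|g_tu|^{\alpha+i\beta}v(du)$ under the bijection $u\mapsto\overline{g_tu}$. Hence
$$|M_\beta^*v|(\Sp)\ge\sum_t\big(|v_t|(U_t)-|v_t|(\Sp\setminus U_t)\big)\ge\delta\,|v|(\Sp).$$
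An operator whose adjoint is bounded below is onto.
\end{proof}

\begin{remark}
With $U_1=\Sp$, part (b) is a dominance condition of the kind considered by \citet{DMRS}. In general no coefficient need dominate. For instance, let $a_1,\dots,a_q$ be pairwise nonparallel unit vectors and let $b_1,\dots,b_q$ span $\R^d$. Then (b) holds for all invertible $g_t$ close enough to $a_tb_t^{\top}$, with $U_t$ a small neighborhood of $\{\pm a_t\}$.
\end{remark}

\section{The tail of the noise from the tail of a linear filter}\label{sec:filter}

We now find out what (M1) alone implies. We say that $X$ is \textit{regularly varying in logarithmic density} if~\eqref{eq:rv} holds as $x\to\infty$ outside a Borel set $N$ with
$$\int_{N\cap(1,x)}\frac{dy}y=o(\log x).$$
We shall assume the following:
\begin{itemize}
\item[(A)] For some $t$ and some invertible matrix $g_0$, the weight $\Theta_t$ is a positive multiple of $g_0$ with positive probability.
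\end{itemize}
This holds for every nonrandom filter with at least one invertible coefficient. The other weights remain arbitrary.

\begin{theorem}\label{thm:density}
Under {\rm(A)}, the following statements are equivalent.
\begin{itemize}
\item[(i)] Condition {\rm(M1)} holds.
\item[(ii)] Whenever $\xinf$ converges almost surely and has a regularly varying tail of index $-\alpha$, the vector $X_1$ is regularly varying in logarithmic density, with the same index.
\end{itemize}
\end{theorem}

The first step uses positivity. It shows that, after smoothing, all members of $\cC(\mu)$ have bounded densities with respect to one homogeneous measure. This lets us apply Plancherel's theorem on each ray separately.

\begin{lemma}\label{lem:dom}
Assume {\rm(A)}, and let $0\le k\in C_c(\R)$. For each $\mu$ there is a finite measure $m$ on $\Sp$ such that, in the coordinates $y=e^au$,
$$\nu^k\le e^{-\alpha a}\,da\,m(du)\quad\text{for all }\nu\in\cC(\mu).$$
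\end{lemma}

\begin{proof}
By (A), there is a nonzero finite measure $\kappa$ with compact support in $\R$ such that $\rho$ dominates the image of $e^{\alpha a}\kappa(da)$ under $a\mapsto e^{-a}g_0$. So $T\nu=\mu$ implies
$$\int D_a\nu\,\kappa(da)\le(g_0^{-1})_*\mu.$$
The right side is homogeneous. Choose $0\le k_1\in C_c(\R)$ with $k\le k_1*\kappa$. Then $\nu^k\le\|k_1\|_{L^1}(g_0^{-1})_*\mu$, and this bound has the required form.
\end{proof}

\begin{lemma}\label{lem:planch}
Let $m$ be a finite measure on $\Sp$, and let $\mathcal K$ be the set of measures $\tau=q(a,u)e^{-\alpha a}\,da\,m(du)$ with $|q|\le1$. Let $f$ be a Borel function such that $F(a,u)=e^{-\alpha a}f(e^au)$ satisfies $\sup_u\int|F(a,u)|\,da<\infty$. Then
$$\limsup_{L\to\infty}\sup_{\tau\in\mathcal K}\Big(\frac1L\int_0^L|D_b\tau(f)|^2\,db\Big)^{1/2}\le m(\Sp)\sup_{\beta,u}|\tilde f_\beta(u)|.$$
\end{lemma}

\begin{proof}
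We have $D_b\tau(f)=\int J_u(b)\,m(du)$, where $J_u(b)=\int F(a-b,u)q(a,u)\,da$. The Fourier transform of $F(\cdot,u)$ is $\beta\mapsto\tilde f_\beta(u)$. Split $q(\cdot,u)$ into its restrictions to $[-K,L+K]$ and to the complement. Plancherel's theorem for the first part and the bound $|q|\le1$ for the second give
$$\|J_u\|_{L^2(0,L)}\le(L+2K)^{1/2}\sup_\beta|\tilde f_\beta(u)|+L^{1/2}\int_{|a|>K}|F(a,u)|\,da.$$
We integrate with respect to $m$ and use Minkowski's inequality. Then we let $L\to\infty$ and afterwards $K\to\infty$.
\end{proof}

\begin{proposition}\label{prop:mean}
Assume {\rm(A)} and {\rm(M1)}, and let $\nu_0\in\cC(\mu)$ be homogeneous. For every $f\in C_c(\Rd)$,
$$\lim_{L\to\infty}\sup_{\nu\in\cC(\mu)}\frac1L\int_0^L|D_b\nu(f)-\nu_0(f)|^2\,db=0.$$
\end{proposition}

\begin{proof}
Take $0\le k\in C_c(\R)$ with integral one. As the support of $k$ shrinks to $0$, uniform continuity of $f$ gives $D_b\nu^k(f)\to D_b\nu(f)$, uniformly in $b$ and $\nu\in\cC(\mu)$. So we may fix $k$ and replace $\nu$ by $\nu^k$. Since $\nu_0^k=\nu_0$, Lemma~\ref{lem:dom} shows that all the measures $\tau=\nu^k-\nu_0$ lie in one set $\mathcal K$ as in Lemma~\ref{lem:planch}. They also satisfy $T\tau=0$.

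Fix $\eta>0$. The map $\beta\mapsto\tilde f_\beta$ is continuous into $C(\Sp)$ and vanishes at infinity. By (M1) and norm continuity, for each $\beta_0$ there is $\psi\in C(\Sp)$ with $\|\tilde f_\beta-M_\beta\psi\|_\infty<\eta$ for all $\beta$ near $\beta_0$. A partition of unity therefore yields finitely many $\chi_j\in C_c^\infty(\R)$ and $\psi_j\in C(\Sp)$ with
\begin{equation}\label{eq:approx}
\sup_\beta\Big\|\tilde f_\beta-\sum_j\chi_j(\beta)M_\beta\psi_j\Big\|_\infty\le\eta.
\end{equation}
Let $k_j$ be the Schwartz function with $\int k_j(a)e^{-i\beta a}\,da=\chi_j(\beta)$, and put
$$G(y)=|y|^\alpha\sum_jk_j(\log|y|)\psi_j(\bar y),\qquad H(y)=\int G(gy)\,\rho(dg).$$
As $G$ satisfies~\eqref{eq:growth}, we have $D_b\tau(H)=TD_b\tau(G)=0$ for all $b$. By Fubini's theorem,
$$\int e^{-\alpha a}|H(e^au)|\,da\le C\int\|g\|^\alpha\rho(dg),\qquad \tilde H_\beta=\sum_j\chi_j(\beta)M_\beta\psi_j.$$
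Now apply Lemma~\ref{lem:planch} to $f-H$ and use~\eqref{eq:approx}. The upper limit of the mean squares is at most $(m(\Sp)\eta)^2$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Assume (i), and take $\mu$ and $\nu_x$ as in Lemma~\ref{lem:limits}(a). Let $\nu_0\in\cC(\mu)$ be homogeneous and let $f\in C_c(\Rd)$. By Lemma~\ref{lem:jump} and bounded convergence, for each $L$,
$$\limsup_{A\to\infty}\frac1L\int_A^{A+L}|\nu_{e^b}(f)-\nu_0(f)|^2\,db\le\sup_{\nu\in\cC(\mu)}\frac1L\int_0^L|D_b\nu(f)-\nu_0(f)|^2\,db.$$
By Proposition~\ref{prop:mean}, the integrand on the left has Ces\`aro limit zero. Choose a sequence $f_j\in C_c(\Rd)$ that determines vague convergence. Then
$$\Delta(b)=\sum_j2^{-j}\min\big(1,|\nu_{e^b}(f_j)-\nu_0(f_j)|^2\big)$$
also has Ces\`aro limit zero. A bounded nonnegative function with this property tends to zero outside a set of density zero \citep{KvN}. Thus $\nu_x\to\nu_0$ vaguely outside a set of logarithmic density zero. The bound $\limsup_x\nu_x(|y|>r)\le Cr^{-\alpha}$ extends the convergence to $\cF$, and (ii) follows.

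Suppose that (i) fails. Take an eigenmeasure $\sigma$ of frequency $\beta$ with $T\sigma=0$ and $\re\sigma\ne0$, and put $\mu=T|\sigma|$.

If $\beta\ne0$, apply Lemma~\ref{lem:limits}(b) to $\lambda=|\sigma|+\re\sigma$. The orbit $\{D_a\lambda\}$ is periodic and contains no homogeneous measure. So~\eqref{eq:rv} fails for $X_1$ along every sequence.

If $\beta=0$, use $\lambda=|\sigma|+\sin\big(\sqrt{\log^+|y|}\big)\re\sigma$ instead. Then
$$D_a\lambda-|\sigma|-\sin(\sqrt a)\re\sigma\to0,$$
and Lemma~\ref{lem:limits}(b) applies again. The measures $|\sigma|+c\re\sigma$, $|c|\le1$, have the same nonzero image under $T$, so no two of them are proportional. The sets where $\sin\sqrt a>1/2$ and where $\sin\sqrt a<-1/2$ both have positive density. Hence (ii) fails.
\end{proof}

The exceptional set in Theorem~\ref{thm:density} cannot be dispensed with.

\begin{theorem}\label{thm:counter}
For every $\alpha>0$ there are nonrandom invertible upper triangular $2\times2$ matrices $\Theta_1,\dots,\Theta_{14}$ that satisfy {\rm(M1)}, and i.i.d.\ vectors $X_t$, such that $\sum_{t=1}^{14}\Theta_tX_t$ has a regularly varying tail of index $-\alpha$ while $X_1$ does not have a regularly varying tail.
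\end{theorem}

The construction uses the two-scale relations of the Haar system; for such equations, see \citet{DL}. For $j=0,1$, let $H_j$ map a finite complex measure on $\R$ to its image under $x\mapsto(x+j)/2$, and put
$$L_\pm=(H_0\pm H_1)/2.$$
These operators do not increase total variation. We identify densities with measures, and write $W_0=\mathbf 1_{[0,1]}$ and $W_n=L_-^nW_0$. Then $L_+W_0=W_0$, and $W_n$ is the product of the first $n$ Rademacher functions. So $W_1,W_2,\dots$ are independent symmetric signs under Lebesgue measure on $[0,1]$.

\begin{lemma}\label{lem:haar}
Let $|z|=1$, and let $v$ be a finite complex measure on $\R$. If $(I-L_+)(I-zL_-)v=0$, then $v=0$.
\end{lemma}

\begin{proof}
On Fourier transforms, the operators act by $\widehat{L_\pm v}(\xi)=\frac12(1\pm e^{i\xi/2})\hat v(\xi/2)$. By iteration, a fixed point of $L_+$ is determined by its total mass. Thus $(I-zL_-)v=bW_0$ for some $b\in\mathbb C$, and
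$$v-z^NL_-^Nv=b\sum_{n=0}^{N-1}z^nW_n.$$
The left side is bounded in total variation. By Khintchine's inequality, the $L^1$ norm of the sum tends to infinity. Hence $b=0$. It follows that
$$|\hat v(\xi)|\le|v|(\R)\prod_{n=1}^N\frac{|1-e^{i\xi/2^n}|}2\to0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $c=2^{-1/\alpha}$ and $h_j=\left(\begin{smallmatrix}1/2&j/2\\0&1\end{smallmatrix}\right)$, $j=0,1$. Consider the operators
$$T_1=2I-(h_0)_*-(h_1)_*,\qquad T_2=I-(ch_0)_*+(ch_1)_*$$
on $\cM$. Writing $2I=I+I$ and expanding, we get $T_1T_2=\sum_{t=1}^{12}\varepsilon_t(g_t)_*$, with signs $\varepsilon_t$ and invertible upper triangular matrices $g_t$. Define
$$\Theta_t=\varepsilon_tg_t\quad(t\le12),\qquad\Theta_{13}=\Lambda I,\qquad\Theta_{14}=-\Lambda I,$$
where $\Lambda>0$ satisfies $2\Lambda^\alpha>\sum_{t\le12}\|g_t\|^\alpha$.

The operator $T$ preserves parity under $y\mapsto-y$. For even $\sigma$ we have $\|T\sigma\|\ge(2\Lambda^\alpha-\sum_t\|g_t\|^\alpha)\|\sigma\|$, so $T$ is injective on even measures. For odd $\sigma$ we have $(-g)_*\sigma=-g_*\sigma$, and so $T\sigma=T_1T_2\sigma$.

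We first verify (M1). By Lemma~\ref{lem:eigen}, it suffices to show that an odd eigenmeasure $\sigma$ with $T_1T_2\sigma=0$ vanishes. Let $\beta$ be its frequency and $s=\alpha+i\beta$. The matrices $g_t$ preserve the first coordinate axis and the two open half planes, so we can treat these sets separately. On the axis, $h_0$ and $h_1$ both act as multiplication by $1/2$. There $T_1T_2$ multiplies $\sigma$ by $2(1-2^{-s})\ne0$, so $\sigma$ vanishes on the axis. In the upper half plane, use the coordinates $y=r(x,1)$. There $\sigma=r^{-s-1}dr\,v(dx)$, and $v$ is finite because $\{r>1\}\subset\{|y|>1\}$. The map $(h_j)_*$ acts on $v$ as $H_j$, and $(cI)_*$ acts as multiplication by $c^s=z/2$, where $z=c^{i\beta}$. The equation becomes $2(I-L_+)(I-zL_-)v=0$. By Lemma~\ref{lem:haar}, $v=0$. As $\sigma$ is odd, $\sigma=0$.

Next we show that the weights are not determining. In the same coordinates, let $\nu_+=r^{-\alpha-1}dr\,\mathbf 1_{[0,1]}(x)\,dx$, and define
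$$q(r,x)=\begin{cases}W_n(x),&c^{n+1}<r\le c^n,\ n\ge0,\\0,&r>1.\end{cases}$$
Since $c^\alpha=1/2$, the density of $T_2(q\nu_+)$ with respect to $\nu_+$ is
$$q(r,\cdot)-L_-q(r/c,\cdot)=\mathbf 1_{(c,1]}(r)\,W_0.$$
As $L_+W_0=W_0$, we obtain $T_1T_2(q\nu_+)=0$. Put
$$\nu_0=\nu_++(-I)_*\nu_+,\qquad\sigma=q\nu_+-(-I)_*(q\nu_+).$$
Then $\nu_0$ is homogeneous, $\sigma\ne0$, $|\sigma|\le\nu_0$ and $T\sigma=0$. So $\cC(T\nu_0)$ contains both $\nu_0$ and $\nu_0+\sigma$. The construction in the proof of Proposition~\ref{prop:crit} provides the required $X_1$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:general}, these weights violate (M2), so the two conditions are different. For general weights that satisfy (M1) but not (M2), Proposition~\ref{prop:crit} is still an exact criterion, but we do not have a simpler one.
\end{remark}

\section{The tails of the summands for commuting weights}\label{sec:comm}

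The matrices $h_0$ and $h_1$ above do not commute. The next result shows that this is essential. Condition (A) is not needed here.

\begin{theorem}\label{thm:comm}
Let $\cA$ be a commutative algebra of real $d\times d$ matrices containing $I$. Suppose that almost surely every $\Theta_t$ is either zero or an invertible element of $\cA$. Then the weights are determining if and only if {\rm(M1)} holds.
\end{theorem}

For a subspace $V\ne\{0\}$, let $O_V=\{y:\cA y=V\}$. These sets partition $\Rd$. They are invariant under the group $\cA^\times$ of invertible elements of $\cA$, which contains the dilations. We first treat one such set.

\begin{lemma}\label{lem:orbit}
In the setting of Theorem~\ref{thm:comm}, assume {\rm(M1)}. If $\nu\in\cC(\mu)$ is carried by a single set $O=O_V$, then $\nu$ is homogeneous.
\end{lemma}

\begin{proof}
Fix $y_0\in O$. The rule $(gy_0)(g'y_0)=gg'y_0$, for $g,g'\in\cA$, makes $V$ a commutative algebra with unit $y_0$. Its group of units is $O$, which is open in $V$, and $g\in\cA^\times$ acts as multiplication by $gy_0$. Passing to the quotient by a maximal ideal gives a unital homomorphism of real algebras $\zeta:V\to\mathbb C$. We have $|\zeta(y)|\le C|y|$, and $\ell=\log|\zeta|$ is a continuous homomorphism from $O$ to $\R$ with $\ell(ry)=\log r+\ell(y)$. Every character of $O$ has the form $e^{i\beta\ell}\chi$, where $\chi$ is a character that is constant on rays.

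We record two consequences of positivity. Choose a compact set $Q\subset\cA^\times$ with $\rho(Q)>0$. For all $a$ and all open $B\subset O$, the equation $TD_a\nu=\mu$ gives $\rho(Q)D_a\nu(B)\le\mu(QB)$. Let $K_n$ be an exhaustion of $O$ by compact sets and put $B_n=\{y\in O:|y|>r\}\setminus K_n$. The sets $QB_n$ stay away from the origin and decrease to the empty set. Hence, for every $r>0$,
\begin{equation}\label{eq:tight}
\lim_{n\to\infty}\sup_aD_a\nu(B_n)=0.
\end{equation}
Restricting $\rho$ to $Q$ in the same way, we find for every $A$ some $A'$ such that
\begin{equation}\label{eq:slab}
\int_{|\ell|\le A}|y|^\alpha\,D_a\nu(dy)\le C\int_{|\ell|\le A'}|y|^\alpha\,\mu(dy)<\infty.
\end{equation}
The last integral is finite because $\mu$ is homogeneous and each ray in $O$ meets $\{|\ell|\le A'\}$ in an interval of logarithmic length $2A'$.

Fix $a_0$ and put $\sigma=\nu-D_{a_0}\nu$, so that $T\sigma=0$. For $\chi$ as above and a complex $k\in C_c(\R)$, define
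$$f=e^{\alpha\ell}k(\ell)\chi,\qquad b(a)=D_a\sigma(f).$$
The function $f$ is bounded and continuous on $O$, and vanishes near the origin. So $b$ is bounded and continuous. Functions in $C_c(O)$ extend to functions in $C_c(\Rd)$. Therefore~\eqref{eq:tight} allows us to test~\eqref{eq:avg} against $f$, and we get
\begin{equation}\label{eq:bohr}
\lim_{L\to\infty}\frac1L\int_0^Le^{i\beta a}b(a)\,da=0\quad\text{for all }\beta.
\end{equation}

Let $\rho_\chi$ be the image of $|\zeta(gy_0)|^\alpha\chi(gy_0)\rho(dg)$ under $g\mapsto\ell(gy_0)$. The equation $T\sigma=0$ gives $\rho_\chi*b=0$. By~\eqref{eq:mom}, the Fourier transform of $\rho_\chi$ is analytic in a strip around $\R$. Suppose that $\rho_\chi\ne0$. Then the distribution $\hat b$ has discrete support. If $b\ne0$, we isolate one point of this support and obtain a Schwartz function $p$ for which $p*b$ is a nonzero polynomial times $e^{-i\beta a}$. The polynomial is constant, as $p*b$ is bounded. But~\eqref{eq:bohr} and dominated convergence show that $e^{i\beta a}(p*b)(a)$ has mean zero. This contradiction proves that
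\begin{equation}\label{eq:either}
\rho_\chi\ne0\quad\Longrightarrow\quad\sigma\big(e^{\alpha\ell}k(\ell)\chi\big)=0\ \text{ for all }k\in C_c(\R).
\end{equation}

Now fix $k$ and let $\sigma'=k(\ell)\sigma$. On the group $O$, the measure $e^{\alpha\ell}T\sigma'$ is the convolution of two finite measures: the image of $|\zeta(gy_0)|^\alpha\rho(dg)$ under $g\mapsto gy_0$, and $e^{\alpha\ell}\sigma'$. At the character $e^{i\beta\ell}\chi$, the Fourier transform of the first vanishes if $\rho_\chi=0$. That of the second vanishes otherwise, by~\eqref{eq:either}. Hence $T\sigma'=0$.

By~\eqref{eq:slab}, $|y|^\alpha\sigma'(dy)$ is a finite measure. So we may define
$$v_\beta(\phi)=\int|y|^{\alpha+i\beta}\phi(\bar y)\,\sigma'(dy),\qquad\phi\in C(\Sp).$$
Since $T\sigma'=0$, the functional $v_\beta$ annihilates the range of $M_\beta$. By (M1), $v_\beta=0$ for all $\beta$, and uniqueness of Fourier transforms gives $\sigma'=0$. As $k$ and $a_0$ are arbitrary, $\nu$ is homogeneous.
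\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Necessity is contained in Theorem~\ref{thm:general}. Assume (M1) and let $\nu\in\cC(\mu)$. The map $y\mapsto\cA y$ into the set of subspaces of $\R^d$ is Borel and constant on rays. Disintegrating the angular part of $\mu$ along this map, we write $\mu=\int\mu_V\,\pi(dV)$, where $\pi$ is finite and each $\mu_V$ is nonzero, homogeneous and carried by $O_V$.

A Borel union of sets $O_V$ is invariant under the nonzero weights. If it is $\mu$-null, it is therefore $\nu$-null. So we can also write $\nu=\int\nu_V\,\pi(dV)$, with $\nu_V$ carried by $O_V$. Then $T\nu_V$ is carried by $O_V$ as well, and uniqueness of disintegration gives $T\nu_V=\mu_V$ for $\pi$-almost all $V$. By Lemma~\ref{lem:orbit}, almost every $\nu_V$ is homogeneous, and hence so is $\nu$.

The difference of two members of $\cC(\mu)$ is thus an eigenmeasure of frequency $0$ annihilated by $T$. It vanishes by Lemma~\ref{lem:eigen}, and Proposition~\ref{prop:crit} applies.
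\end{proof}

We close with two cases in which the criterion becomes explicit.

\begin{corollary}\label{cor:diag}
Let each nonzero weight be of the form $\Theta_t=\diag(\Theta_{t1},\dots,\Theta_{td})$ with positive entries. The weights are determining if and only if
$$\sum_{t=1}^\infty\E[\Theta_{tj}^{\alpha+i\beta}]\ne0\quad\text{for all }j\le d\text{ and }\beta\in\R.$$
\end{corollary}

\begin{proof}
If one of the sums vanishes, the point mass at the $j$-th basis vector annihilates the range of $M_\beta$, and (M1) fails.

Assume that none vanishes. Let $v$ annihilate the range of $M_\beta$, and put $s=\alpha+i\beta$. Then $v(M_\beta\psi)=0$ for all bounded Borel $\psi$. Let $U\subset\Sp$ be the set of vectors with a given pattern of positive, negative and zero coordinates. Let $J$ index the nonzero coordinates, and fix $j\in J$. For $\xi\in\R^{J\setminus\{j\}}$, put
$$\psi_\xi(u)=\mathbf 1_U(u)\,|u_j|^s\prod_{l\in J\setminus\{j\}}|u_l/u_j|^{i\xi_l},\qquad
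m(\xi)=\int g_{jj}^s\prod_{l\in J\setminus\{j\}}(g_{ll}/g_{jj})^{i\xi_l}\,\rho(dg).$$
Then $M_\beta\psi_\xi=m(\xi)\psi_\xi$. As a function of any one variable $z=i\xi_l$, $m$ extends continuously to the strip $0\le\re z\le\alpha$ and is holomorphic inside. If $m$ vanished on an open box, the reflection principle, applied to one variable at a time, would give $m(0)=0$. This is excluded, so $m\ne0$ on a dense set. By continuity, $v(\psi_\xi)=0$ for all $\xi$. The numbers $\log|u_l/u_j|$ are coordinates on $U$, so $v$ vanishes on $U$. Thus (M1) holds.
\end{proof}

For example, the filter $I,\ \diag(1,2),\ \diag(1,4)$ is determining for every $\alpha$, although the mixed transform $m(\xi)=1+2^{i\xi}+4^{i\xi}$ has real zeros.

\begin{corollary}\label{cor:two}
Let $A$ be a nonrandom invertible matrix. The filter $X_1+AX_2$ is determining if and only if $-1$ does not belong to the multiplicative group generated by the eigenvalues of $A$ of modulus one.
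\end{corollary}

\begin{proof}
By Theorem~\ref{thm:comm} and Lemma~\ref{lem:eigen}, we have to decide when a nonzero eigenmeasure satisfies $A_*\sigma=-\sigma$. For such $\sigma$, the measure $|\sigma|$ is invariant under $A$. By Fatou's lemma, the set where $|A^ny|\to\infty$ as $n\to\infty$ has $|\sigma|$-measure at most $\|\sigma\|r^{-\alpha}$ for every $r$, and so is null. The same holds as $n\to-\infty$. By the Jordan decomposition, $\sigma$ is carried by the real subspace $V_0$ whose complexification is spanned by the eigenvectors with eigenvalues of modulus one.

On $V_0$, the matrix $A$ is orthogonal for a suitable inner product. So $\sigma$ exists if and only if the corresponding unit sphere carries a nonzero measure $v$ with $A_*v=-v$. The monomials in the complex eigencoordinates span a dense space of continuous functions on this sphere. They are eigenfunctions of composition with $A$, and their eigenvalues form the group in the statement. If $v$ exists, some monomial has nonzero integral, and its eigenvalue must be $-1$. Conversely, a monomial with eigenvalue $-1$, multiplied by the surface measure, gives such a $v$.
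\end{proof}

\end{document}
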